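\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The conical duality]{Archimedean lattice-ordered groups without units:\\the pointfree (conical) duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representations of an archimedean $\ell$-group due to Yosida, Madden and Ball require a strong unit, a weak unit or a truncation, and are functorial only for the homomorphisms which preserve it. We remove all such hypotheses and sharpen the representation to a duality.

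A cone is a regular locale on which the multiplicative monoid $[0,\infty)$ acts, with $0$ contracting the locale to a point. To every archimedean $\ell$-group $A$ we attach a cone $X$ and a closed sublocale $D$. Then $A$ embeds naturally in the $\ell$-group of \emph{all} continuous positively homogeneous functions on $X$ which are integer-valued on $D$. We prove that this embedding is the relatively uniform completion of $A$, and we characterize the pairs $(X,D)$ by topological axioms. Thus the uniformly complete $\ell$-groups, with all $\ell$-homomorphisms and with neither units nor divisibility assumed, are dual to a topologically defined category. The uniformly complete vector lattices, which include all Banach lattices, are dual to the cones having a Heine--Borel property. The earlier representations are recovered by slicing the cone, and the free uniformly complete objects are determined.
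\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A synopsis}

An archimedean $\ell$-group can be represented by continuous real functions once something has been chosen to serve as the constant $1$. Given a strong unit, the functions live on a compact space and the representation is part of a duality. This is due to Kakutani and Yosida for vector lattices (\cite{Kak}, \cite{Yos}), and to Abbadini, Marra and Spada for $\ell$-groups which need not be divisible (\cite{AMS}, extending \cite{GH}). Given a weak unit, the functions live on a Lindel\"of locale (\cite{MV90}, \cite{BH91}, \cite{Mad}). Given only a truncation, they live on a pointed Lindel\"of locale, as Ball showed in \cite{Ball}. In each case the representation depends on the choice, and for some vector lattices no choice can be made (Example \ref{ex:notrunc}). Extending the theory to the category $\mathbf{Arch}$ of all archimedean $\ell$-groups has been an aim of the subject for decades (\cite[Lecture 4]{MadL}).

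We make this extension by declining to normalize. The real-valued $\ell$-homomorphisms on $A$, regarded as a locale, form a cone $\cS A$, and each element of $A$ is a homogeneous function on it. Section \ref{sec:cones} studies cones in the abstract and isolates the property which replaces compactness. Section \ref{sec:rep} sets up the representation, whose faithfulness comes straight from Madden's theorem.

Two questions remain, and they are the substance of the article: which functions are represented, and which cones occur? Section \ref{sec:SW} answers the first with a Stone--Weierstrass theorem. If $A$ is uniformly complete, it contains every continuous homogeneous function which is integer-valued wherever all of $A$ is. Section \ref{sec:arith} answers the second by axiomatizing cones together with their integer points; we call such pairs arithmetic cones. Section \ref{sec:dual} assembles the two main results.
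\begin{itemize}
\item \emph{The uniformly complete $\ell$-groups are dually equivalent to the arithmetic cones, and the uniformly complete vector lattices to the Heine--Borel cones} (Theorem \ref{thm:dual}).
\item \emph{The uniform completion of any archimedean $\ell$-group consists of all the continuous homogeneous functions on its cone which are integer-valued at the integer points} (Theorem \ref{thm:refl}).
\end{itemize}
In Section \ref{sec:app} we recover the earlier representations and compute the free objects.

Several other lines of work are close to ours. Cones are dual to finitely generated objects in the theory of Baker and Beynon (\cite{Bak}, \cite{Bey}). Carai, Lapenta and Spada \cite{CLS} extend that theory to all abelian $\ell$-groups by using ultrapowers of $\R$. There the morphisms are the maps definable by terms, whereas here they are all the continuous maps which respect the structure. Madden \cite[Lectures 10 and 11]{MadL} attaches to $A$ one representation for each positive element, and his locales are the slices of our cone. The uniform completion is ordinarily constructed as an intersection or by transfinite iteration; see \cite{BH99} and the survey \cite{BT}, and see \cite{BH26} for related completions in the presence of a weak unit.

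For locales we refer to \cite{Joh} and \cite{PP}, and for $\ell$-groups to \cite{Dar}. We work in ZFC.

\subsection{Definitions and conventions}

All $\ell$-groups are abelian, and they are not assumed divisible. We write $\N$ for the positive integers and $\R_+$ for $[0,\infty)$.

\begin{definition}
Let $A$ be an $\ell$-group and $v\in A^+$. A sequence $(a_n)$ \emph{converges $v$-uniformly} to $a$ if for each $k\in\N$ we have $k|a_n-a|\le v$ for all large $n$. It is \emph{$v$-Cauchy} if for each $k$ we have $k|a_n-a_m|\le v$ for all large $m,n$. We call $A$ \emph{uniformly complete} if it is archimedean and, for every $v\in A^+$, every $v$-Cauchy sequence converges $v$-uniformly. These objects form the full subcategory $\mathbf{U}$ of $\mathbf{Arch}$.
\end{definition}

The frame of a locale $X$ is $\cO X$, and we identify its elements with open sublocales. As usual, $V^*$ is the pseudocomplement of $V$, and $W\prec V$ means $W^*\vee V=X$. The locale maps $X\to\R$ form an archimedean vector lattice and ring $\cR X$. \emph{All products, including the powers $\R^I$, are products of locales.}

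In formulas, a variable $x\in X$ stands for a map into $X$ from a locale of parameters common to all the variables present. An open or closed condition on $n$ real numbers pulls back along $(f_1,\dots,f_n)\colon X\to\R^n$ to an open or closed sublocale, such as $\{f_1<f_2\}$ or $\{f_1\in\Z\}$. Inclusions and open covers valid in $\R^n$ remain valid after pulling back. A closed condition holds on a locale if it holds on each member of an open cover, or on an open sublocale and on its closed complement. Our arguments by cases on the values of functions are all of these two kinds.

We use the following standard facts.
\begin{enumerate}
\item[(L1)] Real functions glue over open covers, and a sequence in $\cR X$ which is uniformly Cauchy in the ordinary sense converges. Consequently, if $h\ge0$ and $g$ is a bounded function on $\{h>0\}$, then $hg$ extends by $0$ to $X$, as the limit of the functions $(h-1/n)^+g$.
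\item[(L2)] Opens $P_r$, $r\in\R$, are of the form $\{f>r\}$ for a unique $f\in\cR X$ provided that $P_s\prec P_r$ for $r<s$, that $P_r=\bigvee_{s>r}P_s$, and that $\bigvee_r P_r=\bigvee_r P_r^*=X$ (\cite[3.1.2]{BH91}).
\item[(L3)] In a regular locale, points are closed and every sublocale is an intersection of open ones. A regular Lindel\"of locale is completely regular and normal, and satisfies the theorems of Urysohn and Tietze. If it is also zero-dimensional, every open cover is refined by a clopen partition.
\item[(L4)] Products of compact regular locales are compact regular. Any intersection of dense sublocales is dense (\cite{Isb}).
\item[(L5)] Let $T$ be a compact interval. Given an open cover of $T\times X$, the locale $X$ is covered by opens $W$ for which $T$ has a finite cover by nonempty opens $T_i$ with each $T_i\times W$ inside a member of the given cover. If $E\subseteq T\times X$ is closed, then the projection $\pi\colon E\to X$ has closed image, and $E\to\pi E$ is the coequalizer of its kernel pair, being a proper surjection (\cite{Ver}).
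\end{enumerate}

\section{Cones}\label{sec:cones}

Madden and Vermeer \cite{MV86} identified the closed sublocales of the powers of $\R$ as the regular Lindel\"of locales. The object of this section is the corresponding theorem for closed subcones.

\subsection{Homogeneous functions}

\begin{definition}
A \emph{cone} is a regular locale $X$ with a point $o$, the \emph{vertex}, and a map $\R_+\times X\to X$, written $(t,x)\mapsto tx$, such that
\[
1x=x,\qquad s(tx)=(st)x,\qquad 0x=o.
\]
A map $f$ between cones is \emph{homogeneous} if $f(tx)=tf(x)$. A \emph{closed subcone} is a closed sublocale which contains $o$ and is carried into itself by the action. We write $\cH X$ for the set of homogeneous maps $X\to\R$, and $\cH^+X$ for the nonnegative ones. For a closed sublocale $D$ we put
\[
\cH(X,D)\equiv\{f\in\cH X: f\text{ is integer-valued on }D\}.
\]
\end{definition}

For a real number $t>0$ the dilation $x\mapsto tx$ is an automorphism of $X$, and $tV$ denotes the image of the sublocale $V$.

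\begin{lemma}\label{lem:basic}
Let $X$ be a cone.
\begin{enumerate}
\item A function $f\in\cR X$ is homogeneous if $f(tx)=tf(x)$ for each fixed real number $t>0$.
\item If $f,u\in\cH^+X$ and $\{u<1\}\subseteq\{f<1\}$, then $f\le u$.
\item $\cH X$ is a uniformly complete vector lattice, and each $\cH(X,D)$ is a uniformly complete $\ell$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The open sublocale $\{f(tx)\ne tf(x)\}$ of $\R_+\times X$ is a join of open rectangles $I\times W$. A nonempty $I$ contains some $t>0$, and then the hypothesis makes $W$ empty.

(2) Dilation gives $\{u<q\}\subseteq\{f<q\}$ for all $q>0$, so $\{u<f\}=\bigvee_{q>0}\{u<q<f\}$ is empty.

(3) A $v$-Cauchy sequence $(f_n)$ is uniformly Cauchy on each $\{v<m\}$. The limits glue to some $f\in\cR X$, and $f_n\to f$ $v$-uniformly. For every $k$ and $t>0$ we get $|f(tx)-tf(x)|\le 2tv(x)/k$, so $f$ is homogeneous. If the $f_n$ are integer-valued on $D$, then on $D$ the distance from $f$ to $\Z$ is at most $v/k$ for every $k$, hence is $0$.
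\end{proof}

The \emph{slice} of $X$ at $u\in\cH^+X$ is the closed sublocale $S_u\equiv\{u=1\}$.

\begin{lemma}\label{lem:slice}
The action is an isomorphism $(0,\infty)\times S_u\to\{u>0\}$. Hence a weak inequality between homogeneous functions holds on $X$ if it holds on $S_u$ and on $\{u=0\}$. Every $g\in\cR S_u$ bounded in absolute value by a constant $M$ extends to a homogeneous function, denoted $u\cdot g$, with $|u\cdot g|\le Mu$.
\end{lemma}

\begin{proof}
The inverse is $x\mapsto(u(x),u(x)^{-1}x)$. Define $u\cdot g$ to be $u(x)g(u(x)^{-1}x)$ on $\{u>0\}$, extended by $0$ using (L1). For fixed $t>0$ the equation of homogeneity holds on $\{u>0\}$ and on $\{u=0\}$, so Lemma \ref{lem:basic}(1) applies.
\end{proof}

We call an $\ell$-subgroup $A\le\cH X$ \emph{generating} if the opens $\{a>q\}$, for $a\in A$ and $q\in\mathbb{Q}$, generate the frame $\cO X$. Equivalently, the evaluation map $X\to\R^A$ is an embedding.

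\begin{lemma}\label{lem:gen}
Let $A\le\cH X$ be generating.
\begin{enumerate}
\item The opens $\{v<1\}$, $v\in A^+$, form a neighborhood base at $o$. For each $f\in\cH X$ there is $v\in A$ with $|f|\le v$.
\item The opens $\{v>0\}$, $v\in A^+$, cover the complement of $o$.
\item For $u\in A^+$, the opens $\{b>0\}\cap S_u$, with $b\in A$ and $0\le b\le u$, form a base for $S_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighborhood of $o$ contains a finite intersection $\bigcap_i\{|a_i|<1/n\}$, which is $\{v<1\}$ for $v\equiv n\bigvee_i|a_i|$. Applying this to $\{|f|<1\}$ and using Lemma \ref{lem:basic}(2) completes (1). Part (2) holds because $o$ is the preimage of the origin of $\R^A$. The family in (3) is closed under finite intersections, and on $S_u$ we have $\{a>p/q\}=\{(qa-pu)^+\wedge u>0\}$ for $p\in\Z$ and $q\in\N$.
\end{proof}

\subsection{Gauges}

Homogeneous functions are plentiful. The construction is a version of the Minkowski functional; compare \cite{Klee} for topological vector spaces.

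\begin{lemma}\label{lem:gauge}
Let $X$ be a cone, and let $\varphi\colon X\to[0,1]$ vanish on an open neighborhood $U$ of $o$. Then there is $u\in\cH X$ with $u\ge\varphi$ which vanishes on every closed subcone on which $\varphi$ does.
\end{lemma}

\begin{proof}
We construct $u(x)=\sup_{t>0}\varphi(tx)/t$. The function $\psi(t,x)\equiv\varphi(tx)/t$ on $(0,\infty)\times X$ extends by $0$ to $[0,\infty]\times X$. At $t=0$ this is because it vanishes on the open sublocale $\{tx\in U\}$, which contains $\{0\}\times X$. At $t=\infty$ it follows from (L1). For $r\in\R$ put
\[
P_r\equiv\bigvee_{0<t<\infty}\{x:\varphi(tx)>rt\}.
\]
Clearly $P_r=\bigvee_{s>r}P_s$, and $P_r=X$ for $r<0$.

Given $r<s$, apply (L5) to the cover of $[0,\infty]\times X$ by $\{\psi>r\}$ and $\{\psi<s\}$. For each resulting $W$, either some $T_i\times W$ lies in $\{\psi>r\}$, and then $W\subseteq P_r$, or all of them lie in $\{\psi<s\}$, and then $W\subseteq P_s^*$. Thus $P_s\prec P_r$. The cover by the opens $\{\psi<n\}$ shows in the same way that $\bigvee_nP_n^*=X$. So (L2) provides $u$ with $\{u>r\}=P_r$.

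The preimage of $P_r$ under dilation by $s>0$ is $P_{r/s}$, so $u$ is homogeneous. The term $t=1$ gives $u\ge\varphi$. Finally, $P_0$ misses any closed subcone on which $\varphi$ vanishes.
\end{proof}

\begin{proposition}\label{prop:enough}
If the cone $X$ is completely regular then $\cH X$ is generating.
\end{proposition}

\begin{proof}
Let $L$ be the subframe of $\cO X$ determined by $\cH X$. For an open neighborhood $U$ of $o$, choose $\varphi\colon X\to[0,1]$ vanishing near $o$ with $\{\varphi<1\}\subseteq U$. Lemma \ref{lem:gauge} gives $u\in\cH^+X$ with $\{u<1\}\subseteq U$.

Let $N$ be the open complement of $o$. If $W\prec N$ then $W^*$ is a neighborhood of $o$, so $W$ misses some $\{u<1\}$ and lies in $\{u>0\}$. Hence the opens $\{u>0\}$ cover $N$. By Lemma \ref{lem:slice} and the complete regularity of $S_u$, each open below $\{u>0\}$ is a join of rectangles
\[
I\times\{g>0\}=\{u\in I\}\cap\{u\cdot g>0\}
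\]
with $g$ bounded. So $L$ contains every open below $N$. Any other open $U$ is a neighborhood of $o$, and then $U=\{u<1\}\vee(U\cap N)\in L$ for a suitable $u$.
\end{proof}

\subsection{The Heine--Borel property}

A locale $X$ is compact when every ideal of $\cO X$ with join $X$ contains $X$. For cones we require this only of certain ideals.

\begin{definition}\label{def:HB}
Let $X$ be a cone. An ideal $J$ of the lattice $\cO X$ is \emph{saturated} if, for every open $V$ and every open neighborhood $U$ of $o$,
\[
(\forall n\in\N\ \ V\cap nU\in J)\Longrightarrow V\in J.
\]
We call $X$ a \emph{Heine--Borel cone} if every saturated ideal with join $X$ contains $X$.
\end{definition}

To explain the name, let $F$ be a closed sublocale of such a cone which is bounded, in the sense that for each $U$ it lies in some $nU$. Given an open cover of $F$, the opens whose trace on $F$ is finitely covered form a saturated ideal with join $X$. So $F$ is compact.

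\begin{lemma}\label{lem:Lind}
A Heine--Borel cone is Lindel\"of, hence completely regular and normal.
\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of $o$. Since the open $\{tx\in U\}$ contains $\{0\}\times X$, the cone is covered by opens $W$ such that $[0,\delta)\times W$ is mapped into $U$ for some $\delta>0$. Hence $\bigvee_n nU=X$. It follows that, for any open cover, the opens covered by countably many of its members form a saturated ideal with join $X$.
\end{proof}

\begin{lemma}\label{lem:power}
Every closed subcone $X$ of $\R^I$ is a Heine--Borel cone.
\end{lemma}

\begin{proof}
In the compact regular locale $K\equiv[-\infty,\infty]^I$, the sublocale $\R^I$ is the intersection of the opens $G_i\equiv\{|x_i|<\infty\}$. Let $J$ be a saturated ideal with join $X$, and put
\[
J'\equiv\{V\in\cO K:V\cap X\in J\},\qquad O\equiv\bigvee J'.
\]
Then $J'$ is an ideal. The open $O$ contains both $X$ and the complement of $X$ in $\R^I$, so its closed complement $F$ misses $\R^I$.

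We claim that each $G_i\cap F$ is dense in $F$, that is, that $V\cap G_i\subseteq O$ implies $V\subseteq O$ for open $V$. If $W\prec V$ then $W\cap\{|x_i|<n\}\prec V\cap G_i\subseteq O$, so $W\cap\{|x_i|<n\}\in J'$ by compactness. Saturation, with $U=\{|x_i|<1\}$, gives $W\in J'$. The claim follows by regularity.

By (L4) the empty sublocale $\R^I\cap F=\bigcap_i(G_i\cap F)$ is dense in $F$. So $F$ is empty and $O=K$. Compactness yields $K\in J'$, which says that $X\in J$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $X$ is a Heine--Borel cone and $A\le\cH X$ is generating, then the embedding $X\to\R^A$ is closed.
\end{lemma}

\begin{proof}
Regard $X$ as a sublocale of $\R^A$, and take closures there. By (L3) it suffices to show that every open $O\supseteq X$ contains $\overline X$. The ideal
\[
J\equiv\{V\in\cO X:\overline V\subseteq O\}
\]
has join $X$ by regularity. Suppose $V\cap nU\in J$ for all $n$, and choose $v\in A^+$ with $\{v<1\}\subseteq U$. The opens $G_n\equiv\{x_v<n\}$ cover $\R^A$, and
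\[
\overline V\cap G_n\subseteq\overline{V\cap G_n}\subseteq\overline{V\cap nU}\subseteq O.
\]
Hence $V\in J$. So $J$ is saturated, and $X\in J$.
\end{proof}

The last three lemmas and Proposition \ref{prop:enough} combine as follows.

\begin{theorem}\label{thm:HB}
A cone is a Heine--Borel cone iff it is isomorphic to a closed subcone of some $\R^I$.
\end{theorem}

\section{Representing $A$ in $\cH\cS A$}\label{sec:rep}

Throughout this section $A$ is an archimedean $\ell$-group.

\subsection{The spectrum of $A$}

\begin{definition}
The \emph{spectrum} $\cS A$ is the closed subcone of $\R^A$ defined by the equations
\[
x_{a+b}=x_a+x_b,\qquad x_{a\vee b}=x_a\vee x_b,\qquad a,b\in A.
\]
Its \emph{integer locus} is $\cD A\equiv\cS A\cap\Z^A$. We write $\widehat a$ for the restriction of the coordinate $x_a$ to $\cS A$, and $\mu_A\colon A\to\cH(\cS A,\cD A)$ for the $\ell$-homomorphism $a\mapsto\widehat a$.
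\end{definition}

The spectrum is a Heine--Borel cone by Lemma \ref{lem:power}, and the range $\widehat A$ of $\mu_A$ is generating by construction.

\begin{lemma}\label{lem:univ}
For any locale $Y$, the rule $\theta(a)=\widehat a\circ g$ is a bijection between maps $g\colon Y\to\cS A$ and $\ell$-homomorphisms $\theta\colon A\to\cR Y$. If $Y$ is a cone with a closed sublocale $D$, then $\theta$ takes its values in $\cH(Y,D)$ iff $g$ is homogeneous and carries $D$ into $\cD A$.
\end{lemma}

\begin{proof}
A map into $\R^A$ is a family $(\theta(a))_{a\in A}$ of real functions, and it factors through $\cS A$ iff $\theta$ preserves $+$ and $\vee$. The remaining conditions are checked one coordinate at a time.
\end{proof}

\begin{lemma}\label{lem:faithful}
$\mu_A$ is one-one.
\end{lemma}

\begin{proof}
Let $a>0$. The quotient $A/a^\perp$ is archimedean, and the coset of $a$ is a nonzero weak unit. By Madden's theorem \cite{Mad}, an archimedean $\ell$-group with weak unit embeds in some $\cR Y$. So there is $\theta\colon A\to\cR Y$ with $\theta(a)\ne0$, and $\widehat a\ne0$ by Lemma \ref{lem:univ}.
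\end{proof}

\subsection{Archimedean kernels and closed subcones}

An archimedean kernel is a convex $\ell$-subgroup with archimedean quotient.

\begin{proposition}\label{prop:null}
The map $Z\mapsto\{a:\widehat a\text{ vanishes on }Z\}$ is an order-reversing bijection from the closed subcones of $\cS A$ onto the archimedean kernels of $A$. Its inverse takes a kernel to its common zero locus.
\end{proposition}

\begin{proof}
The set assigned to $Z$ is the kernel of a homomorphism into $\cR Z$, hence is an archimedean kernel. If $K$ is an archimedean kernel, its zero locus is $\cS(A/K)$, on which only the elements of $K$ vanish, by Lemma \ref{lem:faithful}.

It remains to show that the complement $V$ of a closed subcone is a join of opens $\{\widehat b>0\}$ with $b\in A^+$. By Lemma \ref{lem:gen}(2) it suffices to treat $V\cap\{\widehat u>0\}$ for $u\in A^+$. By invariance this open corresponds to $(0,\infty)\times(V\cap S_{\widehat u})$. For $0\le b\le u$, the open $\{\widehat b>0\}$ corresponds to $(0,\infty)\times(\{\widehat b>0\}\cap S_{\widehat u})$. Now apply Lemma \ref{lem:gen}(3).
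\end{proof}

This makes the representation unique.

\begin{theorem}\label{thm:recog}
Every archimedean $\ell$-group is isomorphic to a generating $\ell$-subgroup of $\cH X$ for a Heine--Borel cone $X$. Whenever $A$ is such a subgroup, evaluation $X\to\cS A$ is an isomorphism of cones.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:faithful}. For the second, evaluation is an isomorphism onto a closed subcone by Lemma \ref{lem:closed}. Only $0\in A$ vanishes on this subcone, so it is all of $\cS A$ by Proposition \ref{prop:null}.
\end{proof}

\begin{example}
The points of $\cS A$ are the $\ell$-homomorphisms $A\to\R$. For $A=L^p[0,1]$, $1\le p<\infty$, the only point is therefore the vertex, and the use of locales is essential. The integer locus is needed as well. The uniformly complete groups $\Z$ and $\R$ both have spectrum $\R_+$, but their integer loci are $\{0,1,2,\dots\}$ and $\{0\}$.
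\end{example}

\section{The range of the representation}\label{sec:SW}

\emph{In this section $X$ is a Heine--Borel cone and $A\le\cH X$ is generating.} We put
\[
D_A\equiv\bigcap_{a\in A}\{a\in\Z\},
\]
the closed sublocale which corresponds to $\cD A$ under Theorem \ref{thm:recog}.

\subsection{Local approximation}

\begin{lemma}\label{lem:local}
Let $f\in\cH(X,D_A)$, $u\in A^+$ and $\eps>0$. Then the opens $\{|a-f|<\eps\}$, $a\in A$, cover $S_u$.
\end{lemma}

\begin{proof}
Let $F$ be the closed sublocale of $S_u$ which they leave uncovered, and suppose it is nonempty. Choose an integer $m>1/\eps$ and put $N\equiv m!$. If a real number $r$ is not in $\frac1N\Z$, then $\Z r+\Z$ is either dense or equal to $\frac1d\Z$ with $d>m$. In either case it comes within distance less than $\eps$ of every real number. Since $u=1$ on $S_u$, pulling back along $(a,f)$ gives
\[
S_u\cap\{a\notin\tfrac1N\Z\}\subseteq\bigvee_{j,k\in\Z}\{|ja+ku-f|<\eps\}.
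\]
So every $a\in A$ takes its values in $\frac1N\Z$ on $F$, and $F$ splits into clopen pieces on which $a$ is constant.

Let $d\in\N$ be largest such that some $a\in A$ equals $1/d$ on some nonempty closed $F'\subseteq F$. It exists, because $u$ shows that $1$ qualifies, and no integer above $N$ does. Every $b\in A$ takes its values in $\frac1d\Z$ on $F'$. For otherwise $b$ would have a constant rational value outside $\frac1d\Z$ on a nonempty clopen piece of $F'$, and there an integer combination of $a$ and $b$ would equal $1/d'$ with $d'>d$.

Thus $dF'\subseteq D_A$, and so $f$ too takes its values in $\frac1d\Z$ on $F'$. On some nonempty piece of $F'$ we then have $f=ka$ for an integer $k$, contrary to the definition of $F$.
\end{proof}

\subsection{A Stone--Weierstrass theorem}

In the classical argument, compactness reduces the local approximants to finitely many, and one takes their supremum. Here we show that uniform completeness supplies exactly the infinite suprema which saturation calls for.

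\begin{theorem}\label{thm:SW}
If $A$ is uniformly complete then $A=\cH(X,D_A)$.
\end{theorem}

\begin{proof}
Let $0\le f\in\cH(X,D_A)$. By Lemma \ref{lem:gen}(1) there is $u\in A$ with $f\le u$. Write $S$ for $S_u$, fix $\eps>0$, and put
\begin{align*}
M&\equiv\{a\in A:0\le a\le u\text{ and }a\le f+\eps u\},\\
J&\equiv\{V\in\cO X:\text{some }a\in M\text{ satisfies }a\ge f-\eps\text{ on }V\cap S\}.
\end{align*}
Since $M$ contains $0$ and is closed under finite suprema, $J$ is an ideal.

\emph{The join of $J$ is $X$.} Suppose that $a,b\in A$ lie between $0$ and $u$, and that
\[
\{b>0\}\cap S\subseteq\{|a-f|<\eps\}.
\]
The inequality $a\wedge nb\le f+\eps u$ holds on $S\cap\{b>0\}$, on $S\cap\{b=0\}$, and on $\{u=0\}$. So $a\wedge nb\in M$ by Lemma \ref{lem:slice}. On $S\cap\{nb>1\}$ we have $a\wedge nb=a\ge f-\eps$. Therefore $\{nb>1\}\in J$ for all $n$, and $\{b>0\}\subseteq\bigvee J$.

Replacing an arbitrary $a\in A$ by $a^+\wedge u$ does not increase $|a-f|$. Hence, by Lemmas \ref{lem:local} and \ref{lem:gen}(3), the opens $\{b>0\}$ just considered cover $S$. The complement of $S$ belongs to $J$ trivially.

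\emph{$J$ is saturated.} Suppose $V\cap nU\in J$ for all $n$. Choose $v\in A^+$ with $\{v<1\}\subseteq U$, and choose $a_n\in M$ with $a_n\ge f-\eps$ on $V\cap S\cap\{v<n\}$. Define elements of $M$ by
\[
c_0\equiv a_3,\qquad c_n\equiv a_{n+3}\wedge(v-nu)^+\quad(n\ge1),\qquad s_n\equiv c_0\vee\dots\vee c_n.
\]
The inequality $n\bigl(u\wedge(v-nu)^+\bigr)\le v$ holds for nonnegative real numbers, so $nc_n\le v$. Hence $0\le n(s_m-s_n)\le v$ for $m\ge n$, and $(s_n)$ has a $v$-uniform limit $s\in A$. Weak inequalities pass to uniform limits in the archimedean vector lattice $\cH X$. Therefore $s\in M$, and $s\ge c_n$ for all $n$.

For $n\ge1$, on $S\cap\{n+1<v<n+3\}$ we have $(v-nu)^+\ge1\ge a_{n+3}$, so $c_n=a_{n+3}$ there. These opens, together with $\{v<3\}$, cover $S$. It follows that $s\ge f-\eps$ on $V\cap S$, so $V\in J$.

The Heine--Borel property now gives $X\in J$. By Lemma \ref{lem:slice} there is $a\in A$ with $|a-f|\le\eps u$. Taking $\eps=1/n$ produces a $u$-Cauchy sequence in $A$ which converges to $f$, so $f\in A$. The reverse inclusion is trivial.
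\end{proof}

\section{Arithmetic cones}\label{sec:arith}

We next determine which closed sublocales of a Heine--Borel cone are integer loci. The work of this section is needed only for $\ell$-groups which are not divisible.

\subsection{The axioms}

\begin{definition}\label{def:arith}
An \emph{arithmetic cone} is a pair $(X,D)$, where $X$ is a Heine--Borel cone and $D$ is a closed sublocale containing $o$, with the following properties.
\begin{enumerate}
\item[($\mathfrak A1$)] $D$ is zero-dimensional.
\item[($\mathfrak A2$)] For variables $s,t\in\R_+$ and $x\in X$, if $sx,tx\in D$ then $(s+t)x,\ |s-t|x\in D$.
\item[($\mathfrak A3$)] The vertex has a base of open neighborhoods $U$ for which there is a closed subcone $Z$ with $U\cap D\subseteq Z\subseteq U$.
\end{enumerate}
A morphism $(X,D)\to(X',D')$ is a homogeneous map which carries $D$ into $D'$. We denote the resulting category by $\mathbf{aC}$.
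\end{definition}

By induction, ($\mathfrak A2$) gives $|is+jt|x\in D$ for all $i,j\in\Z$ whenever $sx,tx\in D$. Note that $\cH(X,D)$ is the set of morphisms $(X,D)\to(\R,\Z)$.

\begin{lemma}\label{lem:specarith}
$(\cS A,\cD A)$ is an arithmetic cone for every archimedean $\ell$-group $A$, and $(X,o)$ is one for every Heine--Borel cone $X$.
\end{lemma}

\begin{proof}
The locale $\cD A$ is a sublocale of $\Z^A$, which gives ($\mathfrak A1$), and ($\mathfrak A2$) holds in each coordinate. For ($\mathfrak A3$) take $U=\{\widehat v<1\}$ and $Z=\{\widehat v=0\}$ with $v\in A^+$. For $(X,o)$, check ($\mathfrak A2$) in coordinates by Theorem \ref{thm:HB}, and take $Z=o$.
\end{proof}

\subsection{Rounding}

\emph{For the rest of this section $(X,D)$ is an arithmetic cone and $A\equiv\cH(X,D)$.} The next lemma does for cones what the arithmetic Urysohn lemma of \cite{AMS} does for compact spaces.

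\begin{lemma}\label{lem:round}
Let $v\in\cH^+X$, let $T>0$ be real, and let $f\in\cH X$ be integer-valued on $D\cap\{v\le T\}$. Then there is $a\in A$ with $|a-f|\le2v/T$.
\end{lemma}

\begin{proof}
It is enough to find $f'\in\cH X$, integer-valued on $D\cap\{v\le2T\}$, with $|f'-f|\le v/T$. For we may then repeat the step with $2T,4T,\dots$ in place of $T$. The resulting sequence converges $v$-uniformly to a function $a$ with $|a-f|\le 2v/T$, and $a$ is integer-valued on each $D\cap\{v<2^nT\}$, hence on $D$.

We first observe that, for variables $y\in S_v$ and $r,s\in\R_+$,
\begin{equation}
0<r\le T\ \text{ and }\ ry,sy\in D\quad\Longrightarrow\quad f(sy)\in\Z.\tag{$*$}
\end{equation}
Indeed, the opens $\{|s-jr|<r\}$, $j\in\Z$, cover the locale of parameters. On the $j$th of them, both $ry$ and $|s-jr|y$ lie in $D\cap\{v\le T\}$. So $rf(y)$ and $(s-jr)f(y)$ are integers, and therefore $sf(y)$ is an integer.

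Let $E\equiv D\cap\{T\le v\le2T\}$. We regard it as a closed sublocale of $[T,2T]\times S_v$, with projection $\pi\colon E\to S_v$. It is Lindel\"of and zero-dimensional, so its cover by the opens $\{|f-j|<1\}$, $j\in\Z$, is refined by a clopen partition. This yields $k\colon E\to\Z$ with $|k-f|<1$. Put
\[
c\equiv(k-f)/v\colon E\to[-1/T,1/T].
\]
Wherever $f$ is an integer we have $k=f$ and $c=0$.

We claim that $c(sy)=c(ty)$ whenever $y\in S_v$ and $sy,ty\in E$. This is trivial where $s=t$. Where $s\ne t$, the number $r\equiv|s-t|$ lies in $(0,T]$, and $ry\in D$ by ($\mathfrak A2$). Then ($*$) shows that $c(sy)=0=c(ty)$. The claim says that $c$ coequalizes the kernel pair of $\pi$. By (L5) and Tietze's theorem, $c=g\circ\pi$ for some $g\colon S_v\to[-1/T,1/T]$.

Put $f'\equiv f+v\cdot g$. Then $|f'-f|\le v/T$, and we have $f'=k$ on $E$ and $f'=f$ on $\{v=0\}$. Finally consider $ry\in D$ with $y\in S_v$ and $0<r<T$. The opens $\{T<jr<2T\}$, $j\in\N$, cover the locale of parameters. On the $j$th of them $jry\in E$ and $f(jry)=jf(ry)\in\Z$, so $g(y)=c(jry)=0$. Thus $f'=f$ on $D\cap\{0<v<T\}$, and $f'$ is integer-valued on all of $D\cap\{v\le2T\}$.
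\end{proof}

\subsection{Every arithmetic cone is a spectrum}

\begin{lemma}\label{lem:Agen}
$A$ is generating.
\end{lemma}

\begin{proof}
Let $f\in\cH X$. Choose $U\subseteq\{|f|<1\}$ and $Z$ as in ($\mathfrak A3$). By normality there is $\varphi\colon X\to[0,1]$ which vanishes on a neighborhood of $Z$ and satisfies $\{\varphi<1\}\subseteq U$. Lemma \ref{lem:gauge} gives $v\in\cH^+X$ which vanishes on $Z$ and has $\{v<1\}\subseteq U$. Then $|f|\le v$, and $v$ vanishes on $D\cap\{v<1\}$.

So Lemma \ref{lem:round} applies, with $T=1/2$, to $5v$ and to each $nf$. We obtain $b,a_n\in A$ with $|b-5v|\le4v$ and $|a_n-nf|\le4v$. In particular $b\ge v$, and so
\[
nf-8b\le a_n-4b\le nf.
\]
It follows that $\{f>q\}=\bigvee_n\{a_n-4b>nq\}$ for every rational $q$. Since $\cH X$ is generating by Proposition \ref{prop:enough}, so is $A$.
\end{proof}

\begin{lemma}\label{lem:DA}
$D=D_A$.
\end{lemma}

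\begin{proof}
Suppose that the inclusion $D\subseteq D_A$ is proper. By Lemma \ref{lem:gen}(2), the complement of $D$ in $D_A$ is covered by the clopens $\{v=m\}$ of $D_A$, where $v\in A^+$ and $m\in\N$. By regularity there are such $v$ and $m$, and a nonempty closed $F_0\subseteq S_v$, for which $mF_0$ lies in $D_A$ and misses $D$. For $k\in\N$ put
\[
Y_k\equiv\{y\in S_v:ky\in D\}.
\]
These closed sublocales are zero-dimensional by ($\mathfrak A1$), and $Y_k\cap Y_l=Y_{\gcd(k,l)}$ by ($\mathfrak A2$). Moreover $F_0$ misses $Y_m$.

We claim that there are $n\nmid m$ and a nonempty closed $F\subseteq F_0$ which misses every $Y_k$ with $n\nmid k$. If $F_0$ meets no $Y_k$, take $n=2m$ and $F=F_0$. Otherwise let $n$ be least such that $F\equiv F_0\cap Y_n$ is nonempty. Then $n\nmid m$ because $F_0$ misses $Y_m$. If $n\nmid k$, then $F\cap Y_k=F_0\cap Y_{\gcd(n,k)}$ is empty by minimality.

Put $T\equiv3mn$ and $Y\equiv Y_{T!}$, so that $Y$ contains $Y_1,\dots,Y_T$. By (L3) there is a clopen $C$ of $Y$ which contains $F\cap Y$ and misses each $Y_k$ with $k\le T$ and $n\nmid k$. By Urysohn's lemma there is $g\colon S_v\to[0,1/n]$ which equals $1/n$ on $C\cup F$ and $0$ on $Y\smallsetminus C$. Let $f\equiv v\cdot g$.

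Since $v\in A$, the locale $D\cap\{v\le T\}$ is partitioned into the clopens $D\cap\{v=0\}$ and $kY_k$, $1\le k\le T$. On the first, $f$ vanishes. On $kY_k$ it takes its values in $\{0,k/n\}$, and it vanishes unless $n\mid k$. So Lemma \ref{lem:round} provides $a\in A$ with $|a-f|\le2v/T$. On $mF$ this reads
\[
\Bigl|a-\frac mn\Bigr|\le\frac{2}{3n}.
\]
But $m/n$ is at distance at least $1/n$ from $\Z$, while $a$ is integer-valued on the nonempty locale $mF\subseteq D_A$. This is a contradiction.
\end{proof}

Together with Theorem \ref{thm:recog}, these two lemmas prove the following.

\begin{theorem}\label{thm:arith}
For an arithmetic cone $(X,D)$ and $A=\cH(X,D)$, evaluation $(X,D)\to(\cS A,\cD A)$ is an isomorphism.
\end{theorem}

\section{The duality}\label{sec:dual}

By Lemmas \ref{lem:univ} and \ref{lem:specarith}, the assignments $A\mapsto(\cS A,\cD A)$ and $(X,D)\mapsto\cH(X,D)$ are contravariant functors between $\mathbf{Arch}$ and $\mathbf{aC}$, with a natural bijection
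\begin{equation}
\hom_{\mathbf{Arch}}\bigl(A,\cH(X,D)\bigr)\cong\hom_{\mathbf{aC}}\bigl((X,D),(\cS A,\cD A)\bigr).\tag{$\dagger$}
\end{equation}
The units of this adjunction are $\mu_A$ and evaluation.

\subsection{$\mathbf U$ is dually equivalent to $\mathbf{aC}$}

\begin{theorem}\label{thm:dual}
These functors constitute a dual equivalence between the category of uniformly complete $\ell$-groups, with all $\ell$-homomorphisms, and the category of arithmetic cones. The functors $\cS$ and $\cH$ constitute a dual equivalence between the category of uniformly complete vector lattices, with all vector lattice homomorphisms, and the category of Heine--Borel cones with homogeneous maps.
\end{theorem}

\begin{proof}
Each $\cH(X,D)$ lies in $\mathbf U$ by Lemma \ref{lem:basic}(3). For $A\in\mathbf U$, the unit $\mu_A$ is one-one by Lemma \ref{lem:faithful} and onto by Theorem \ref{thm:SW}. The other unit is an isomorphism by Theorem \ref{thm:arith}.

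For the second statement, identify a Heine--Borel cone $X$ with $(X,o)$. Its dual $\cH(X,o)=\cH X$ is a vector lattice. Conversely, if $A$ is a vector lattice then $\widehat a/n$ is integer-valued on $\cD A$ for all $a$ and $n$. So every $\widehat a$ vanishes there, and $\cD A=o$. It remains only to recall that $\ell$-homomorphisms between archimedean vector lattices are linear.
\end{proof}

Banach lattices are uniformly complete, so Kakutani's theorem extends to all of them.

\begin{corollary}
Every real Banach lattice is isomorphic, as a vector lattice, to $\cH X$ for a Heine--Borel cone $X$ which is unique up to isomorphism. Every lattice homomorphism $\cH X\to\cH Y$ is composition with a unique homogeneous map $Y\to X$.
\end{corollary}

\subsection{The uniform completion}

\begin{theorem}\label{thm:refl}
For every archimedean $\ell$-group $A$, the embedding $\mu_A\colon A\to\cH(\cS A,\cD A)$ is the uniform completion of $A$. That is, no proper uniformly complete $\ell$-subgroup of the codomain contains $\widehat A$, and every $\ell$-homomorphism from $A$ into an object of $\mathbf U$ extends uniquely over $\mu_A$. Likewise, $A\to\cH\cS A$ is the reflection of $A$ in the uniformly complete vector lattices.
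\end{theorem}

\begin{proof}
If $\widehat A\le B\le\cH(\cS A,\cD A)$, then $B$ is generating and $D_B=\cD A$. If $B$ is also uniformly complete, it is the whole group by Theorem \ref{thm:SW}.

By Theorem \ref{thm:dual}, every object of $\mathbf U$ has the form $\cH(X,D)$, and homomorphisms $\cH(\cS A,\cD A)\to\cH(X,D)$ correspond to morphisms $(X,D)\to(\cS A,\cD A)$. By ($\dagger$) these correspond to homomorphisms $A\to\cH(X,D)$, and the composite bijection is restriction along $\mu_A$. The last statement follows in the same way from the second half of Theorem \ref{thm:dual}.
\end{proof}

Ball and Hager \cite{BH99} proved that the uniform completion of the divisible hull is the maximum essential reflection of $\mathbf{Arch}$. Theorem \ref{thm:refl} identifies that reflection as $\cH\cS A$.

\section{Units, truncations and free objects}\label{sec:app}

\subsection{The earlier representations}

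A truncation on a divisible archimedean $\ell$-group is an operation $a\mapsto\overline a$ on $A^+$ satisfying three conditions (\cite{Ball}): $a\wedge\overline b\le\overline a\le a$; if $\overline a=0$ then $a=0$; and if $\overline{na}=na$ for all $n$ then $a=0$. Meet with a weak unit is an example.

\begin{proposition}
Let $A$ be an archimedean $\ell$-group.
\begin{enumerate}
\item If $u$ is a weak unit, the slice $S_{\widehat u}$ of $\cS A$ is the Madden locale of $(A,u)$.
\item If $A$ carries a truncation, let $M$ be the closed sublocale of $\cS A$ defined by $x_{\overline a}=x_a\wedge1$ for all $a\in A^+$. Then $(M,o)$ is the pointed locale whose frame is Ball's spectrum $\mathcal MA$.
\item $A$ has a strong unit iff the vertex of $\cS A$ has a compact neighborhood.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:univ}, maps $Y\to S_{\widehat u}$ correspond to $\ell$-homomorphisms $A\to\cR Y$ sending $u$ to $1$. This is the universal property of the Madden locale. In the same way, pointed maps $Y\to M$ correspond to truncation morphisms from $A$ into the real functions which vanish at the designated point of $Y$. This is the universal property of $\mathcal MA$ (\cite[5.3.1]{Ball}).

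If $u$ is a strong unit then $\{\widehat u\le1\}$ is closed in a product of compact intervals. Conversely, if $o$ has a compact neighborhood then $\{\widehat u\le1\}$ is compact for some $u\in A^+$. Each $\widehat a$ is bounded there, so $|a|\le nu$ for some $n$ by Lemmas \ref{lem:basic}(2) and \ref{lem:faithful}.
\end{proof}

Thus the point which is adjoined in \cite{Ball} to obtain functoriality is the vertex of the cone. When $u$ is a strong unit, $S_{\widehat u}$ is a compact Hausdorff space, and restriction identifies $\cH\cS A$ with $C(S_{\widehat u})$. It identifies $\cH(\cS A,\cD A)$ with the functions which take a value in $\frac1k\Z$ at $y$ whenever $ky\in\cD A$. This is the representation of \cite{GH} and \cite{AMS}.

Some objects lie outside all of these theories. The next example uses almost disjoint families in the manner of Conrad and Martinez \cite{CM}.

\begin{example}\label{ex:notrunc}
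Index an almost disjoint family of infinite sets $N_e\subseteq\N$ by the sequences $e$ of positive real numbers. Choose $g_e\colon N_e\to(0,\infty)$ so that $e/g_e$ alternates between $1$ and $2$. Let $A$ consist of the real sequences $a$ such that $a/g_e$ converges along $N_e$ for every $e$. This is a uniformly complete vector lattice. It contains the finitely supported sequences, and it contains each $g_e$, extended by $0$.

Suppose $A$ had a truncation, and put $e(n)\equiv\sup\{\overline b(n):b\in A^+\}$. The first condition gives $\overline a=a\wedge e$, and the other two give $0<e(n)<\infty$. But then $\overline{2g_e}/g_e=e/g_e$ does not converge along $N_e$. So $A$ admits no truncation, and in particular has no weak unit.
\end{example}

\subsection{The free objects}

Emelyanov and Gorokhova \cite{EG} locate the free uniformly complete vector lattice on a set $I$ among the continuous homogeneous functions on $\R^I$, and show that it contains all of them when $I$ is finite. In fact it always does.

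\begin{theorem}\label{thm:free}
For every set $I$, the free uniformly complete vector lattice on $I$ is $\cH\R^I$, and the free uniformly complete $\ell$-group on $I$ is $\cH(\R^I,\Z^I)$. The free generators are the coordinates, and $\R^I$ may be read as the ordinary product space.
\end{theorem}

\begin{proof}
The pair $(\R^I,\Z^I)$ is an arithmetic cone, being the spectrum of the free abelian $\ell$-group on $I$. An $I$-indexed family in $\cH(X,D)$ is the same thing as a morphism $(X,D)\to(\R^I,\Z^I)$, and a family in $\cH X$ is the same thing as a homogeneous map $X\to\R^I$. So freeness follows from Theorem \ref{thm:dual}.

For countable $I$ the locale $\R^I$ is spatial (\cite{Isb}), and so are its closed sublocales. For arbitrary $I$, real functions on either kind of product depend on countably many coordinates. For the space this is classical (\cite[2.7.12]{Eng}). For the locale, the opens $\{f>q\}$ and $\{f<q\}$ are cozero elements of a Lindel\"of frame, hence are countable joins of basic opens.
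\end{proof}

The Yoneda lemma now extends the functional calculus of \cite{BPR} to infinitely many variables, and shows that it cannot be extended further.

\begin{corollary}
Every continuous positively homogeneous $f\colon\R^I\to\R$ induces an operation $A^I\to A$ on each uniformly complete vector lattice $A$, and these operations commute with all homomorphisms. Every family of operations which commutes with all homomorphisms arises from exactly one such $f$. The same holds for uniformly complete $\ell$-groups and those $f$ which are integer-valued on $\Z^I$.
\end{corollary}

We close by showing that the transfinite process implicit in Theorem \ref{thm:SW} cannot be shortened. That a single round of uniform limits may fail to suffice is known (\cite{BT}, based on a construction of Ball and Hager).

\begin{example}
Let $A_0$ be the vector lattice generated by the coordinates $x_0,x_1,\dots$ in $\cH\R^\omega$. Let $A_{\alpha+1}$ consist of the $v$-uniform limits of sequences in $A_\alpha$, for all $v$, and take unions at limit ordinals. Then $A_{\omega_1}$ is uniformly complete, so it equals $\cH\R^\omega$. We claim that no earlier $A_\alpha$ does.

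Restrict functions to the closed copy $\{1\}\times\N^\N$ of the Baire space. For $f\in\cH\R^\omega$, let $T(f,\eps)$ be the tree of finite sequences on whose cylinder the oscillation of $f$ exceeds $\eps$. It is well founded by continuity. We show by induction that its rank is less than $\omega\cdot(1+\alpha)$ when $f\in A_\alpha$. This is clear for $\alpha=0$ and at limit ordinals.

Let $f_n\to f$ $v$-uniformly, with $f_n\in A_\alpha$. By Lemma \ref{lem:gen}(1) we may assume that $v$ depends only on $x_0,\dots,x_m$. On each cylinder of length $m$ the convergence is then uniform, so the part of $T(f,\eps)$ above the corresponding node lies in some $T(f_n,\eps/2)$. The rank of $T(f,\eps)$ is therefore at most $\omega\cdot(1+\alpha)+m$, which completes the induction.

On the other hand, characteristic functions of clopen subsets of the Baire space have trees of arbitrarily large countable rank. Each extends to an element of $\cH\R^\omega$, by Tietze's theorem on the slice $\{|x_0|=1\}$ and Lemma \ref{lem:slice}.
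\end{example}

\end{document}
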